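# Time-Periodic Solutions for the Navier–Stokes–Lamé System with Forces of Arbitrary Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct time-periodic solutions for a Navier–Stokes fluid coupled across a fixed interface to an undamped elastic solid. The forces may be arbitrarily large, and the Lipschitz domains satisfy no geometric control condition. In two dimensions, for almost every period, every force with enough time regularity produces a finite energy periodic solution. All such solutions obey a priori bounds, and they are smooth in time when the force is. In three dimensions we obtain very weak solutions. The key to the planar result is a linear estimate for the fluid velocity with no loss of derivatives. We bound the echo from the solid on average in frequency, and transfer this bound to the harmonics of a single period using van der Corput's estimates for exponential sums. The exceptional periods can be dense.

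*2020 MSC:* 35B10, 35B34, 35Q30, 74F10.

## 1. Introduction

By classical theorems of Prodi [21] and Yudovich [24], a periodic force of any size produces a periodic flow of a viscous fluid in a rigid container. An undamped elastic body, in contrast, can resonate. Galdi, Mohebbi, Zakerzadeh and Zunino [8] asked which behavior prevails when the two are coupled. Mosný, Muha, Schwarzacher and Webster [19] constructed periodic solutions for the linear heat-wave model, under geometric conditions on the wave domain. Here we treat the nonlinear fluid-elastic system which that model idealizes, with no restriction on the size of the force or on the geometry.

The fluid occupies $\Omega_F$ and has velocity $u$ and pressure $P$. The solid occupies $\Omega_S$ and has displacement $w$. They meet along $\Gamma$ and satisfy

$$
\begin{aligned}
&u_t+(u\cdot\nabla)u-\operatorname{div}\sigma_F=f,\quad \operatorname{div}u=0&&\text{in }\Omega_F,\\
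&w_{tt}-\operatorname{div}\sigma_S=g&&\text{in }\Omega_S,\\
&w_t=u,\quad \sigma_S\mathbf n=\sigma_F\mathbf n-\tfrac12(u\cdot\mathbf n)u&&\text{on }\Gamma,\\
&u=0\ \text{ on }\Gamma_F,\qquad w=0\ \text{ on }\Gamma_S .
\end{aligned}\tag{1.1}
$$

Here $\sigma_F=2\nu Du-P\,\mathrm{Id}$ and $\sigma_S=\mathsf C Dw$, where $D$ is the symmetric gradient, and $\mathbf n$ is the outer normal of $\Omega_F$. This fixed-interface model goes back to J.-L. Lions [14, Ch. 1, §9]. Its Cauchy problem is studied in [2].

### 1.1 Large Forces and Associated Challenges

Over one period, the energy identity formally gives

$$
2\nu\int_0^T\!\!\int_{\Omega_F}|Du|^2=\int_0^T\!\!\int_{\Omega_F}f\cdot u+\int_0^T\!\!\int_{\Omega_S}g\cdot w_t .
$$

Even if the last term is controlled, this bounds $u$ only in $L^2_tH^1_x$. For a fluid alone, one would now select a time at which the energy is bounded, and propagate it to get a bound in $L^\infty_tL^2_x$. Here the energy includes that of the solid, which the dissipation does not control.

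The linear theory recovers the energy of the solid at the cost of several time derivatives. In two dimensions, however, the convective term is critical for the energy space, so a large-data argument has no room for such a loss.

### 1.2 Approach to the Construction

We eliminate the solid harmonic by harmonic. This gives an equation $u=\mathcal G(F-B(u,u))$, where $B$ is the convective term and $\mathcal G$ is a Fourier multiplier in time. We write $\mathcal G=\mathcal R+\mathcal K$, where $\mathcal R$ solves the Stokes problem with no solid present and $\mathcal K$ is the echo from the solid.

Near a resonance of the solid, the echo can be as large as the direct response. On average over frequencies it is small, because little energy crosses the interface at high frequency. The main step is to show that, for almost every $\omega=2\pi/T$, this smallness persists on the harmonics $n\omega$, simultaneously for all sources. Then $\mathcal K$ is of lower order, and the periodic problem inherits the parabolic energy estimate. Derivatives are lost only when $F$ is formed and when $w$ is recovered, and both steps are linear.

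### 1.3 Precise Setting

Let $d\in\{2,3\}$, and let $\Omega_F,\Omega_S\subset\mathbb R^d$ be disjoint, bounded, connected Lipschitz domains. Put

$$
\Gamma=\partial\Omega_F\cap\partial\Omega_S,\qquad \Gamma_F=\partial\Omega_F\setminus\Gamma,\qquad \Gamma_S=\partial\Omega_S\setminus\Gamma .
$$

We assume only that $\Gamma_F\ne\emptyset$. The case $\Gamma_S=\emptyset$ is that of an immersed body. The viscosity $\nu$ is positive. The tensor $\mathsf C(x)$ is real, bounded, measurable, symmetric, and uniformly positive on symmetric matrices.

### 1.4 Function Spaces and Weak Solutions

All functions are vector valued, and $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2$ of the relevant domain. Solutions are real, but we complexify the spaces when taking Fourier coefficients. Let

$$
\mathcal V=\{\Phi\in H^1(\mathbb R^d):\ \Phi=0\text{ a.e. outside }\Omega_F\cup\Omega_S,\ \operatorname{div}\Phi=0\text{ in }\Omega_F\}.
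$$

We write its elements as pairs of restrictions to $\Omega_F$ and $\Omega_S$. These restrictions form the spaces

$$
V=\{v\in H^1(\Omega_F):\operatorname{div}v=0,\ v|_{\Gamma_F}=0\},\qquad
W=\Big\{\psi\in H^1(\Omega_S):\psi|_{\Gamma_S}=0,\ \int_\Gamma\psi\cdot\mathbf n=0\Big\}.
$$

Both have bounded linear extension operators into $\mathcal V$. Indeed, one extends by zero across the outer boundary and applies a Sobolev extension into the other domain. For $W$ one also corrects the divergence with Bogovskiĭ's operator.

Define

$$
a(u,v)=2\nu\int_{\Omega_F}Du:D\bar v,\qquad e(w,\psi)=\int_{\Omega_S}\mathsf CDw:D\bar\psi,
$$

and, for real $u,y,v\in V$,

$$
\langle B(u,y),v\rangle=\frac12\int_{\Omega_F}\big[(u\cdot\nabla)y\cdot v-(u\cdot\nabla)v\cdot y\big]
=\int_{\Omega_F}(u\cdot\nabla)y\cdot v-\frac12\int_\Gamma(u\cdot\mathbf n)\,y\cdot v .\tag{1.2}
$$

Then $B:V\times V\to V'$ is bounded and $\langle B(u,u),u\rangle=0$.

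By Korn's inequality we may take $\|v\|_V^2=a(v,v)$. Let $H$ be the $L^2$ closure of $V$, so that $V\subset H\subset V'$, and let $A$ be the operator of the form $a$. It has an $H$-orthonormal basis of eigenfunctions $\xi_j$, with eigenvalues $\alpha_j\gtrsim j^{2/d}$ by the min-max principle.

We write $L^p_\sharp(X)$, $H^k_\sharp(X)$ and $C^k_\sharp(X)$ for spaces of $T$-periodic functions with values in $X$. A subscript $n$ denotes the coefficient of $e^{in\omega t}$.

An immersed body may drift, so we allow displacements $w+tr$ with $w$ periodic and $r\in\mathcal N:=\{r\in W:Dr=0\}$. The velocity and the strain are then periodic. If $\Gamma_S\neq\emptyset$, then $\mathcal N=\{0\}$.

**Definition 1.1.** Let $u\in L^2_\sharp(V)$ and $r\in\mathcal N$, and let $w$ be a $T$-periodic $W$-valued distribution whose mean is $L^2$-orthogonal to $\mathcal N$. The triple $(u,w,r)$ is a *very weak solution* if $U=(u,w_t+r)$ is a $\mathcal V$-valued distribution and

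$$
\int_0^T\big[-(U,\Phi_t)+a(u,\Phi)+\langle B(u,u),\Phi\rangle+e(w,\Phi)\big]dt=\int_0^T\big[\langle f,\Phi\rangle+(g,\Phi)\big]dt\tag{1.3}
$$

for all smooth $T$-periodic $\Phi$ with values in $\mathcal V$. It is a *finite energy solution* if, in addition, $u\in L^\infty_\sharp(H)$, $w\in L^\infty_\sharp(W)$ and $w_t\in L^\infty_\sharp(L^2(\Omega_S))$.

## 2. Statement of Results, Context, and an Example

### 2.1 Main Results

In both theorems, the null set of exceptional periods depends only on the domains, $\nu$ and $\mathsf C$. It does not depend on the forces.

**Theorem 2.1.** *Let $d=2$. For almost every $T>0$ the following holds. Let $k\ge0$ be an integer, and let $f\in H^{k+3}_\sharp(V')$ and $g\in H^{k+6}_\sharp(L^2(\Omega_S))$ be arbitrary.*

1. *System (1.1) has a $T$-periodic finite energy solution.*
2. *Every very weak solution with $u\in L^\infty_\sharp(H)$ has finite energy and satisfies*
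$$
\|u\|_{H^{k+3}_\sharp(V)}+\|w\|_{C^k_\sharp(H^1)}+\|w\|_{C^{k+1}_\sharp(L^2)}+\|r\|\le\Psi_k\big(\|f\|_{H^{k+3}_\sharp(V')}+\|g\|_{H^{k+6}_\sharp(L^2)}\big),
$$
*where $\Psi_k$ is a nondecreasing finite function, independent of the forces and of the solution.*
3. *If $\|f\|_{L^2_\sharp(V')}+\|g\|_{H^3_\sharp(L^2)}$ is small enough, the finite energy solution is unique.*

In particular, forces which are smooth in time produce solutions which are smooth in time, whatever their amplitude.

**Theorem 2.2.** *Let $d\in\{2,3\}$. For almost every $T>0$, all $f\in L^2_\sharp(V')$ and all $g\in H^{d+1}_\sharp(L^2(\Omega_S))$, there is a very weak solution with $w\in H^{-d-1}_\sharp(W)$ and*

$$
\|u\|_{L^2_\sharp(V)}\le C\big(\|f\|_{L^2_\sharp(V')}+\|g\|_{H^{d+1}_\sharp(L^2)}\big).
$$

### 2.2 Example

Some periods must be excluded. Let $\Omega_S$ be an immersed ball of homogeneous isotropic material. Let $\psi$ be the gradient of a nonconstant radial Neumann eigenfunction of the Laplacian. Then $\psi=0$ on $\Gamma$, the traction of $\psi$ is a constant multiple of $\mathbf n$, and $-\operatorname{div}\mathsf CD\psi=\tau^2\psi$ for some $\tau>0$. Hence $e(\psi,\psi')=\tau^2(\psi,\psi')$ for all $\psi'\in W$. These are the known pressure waves [1, 7].

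Take $g=\varepsilon\psi\cos\tau t$ with $\varepsilon\ne0$, and $T\in(2\pi/\tau)\mathbb N$. With $\Phi=(0,\psi\cos\tau t)$, the left side of (1.3) vanishes and the right side does not. So there is no very weak solution. Since $\tau$ can be arbitrarily large, such periods are dense.

### 2.3 Main Contributions and Relation to Literature

The linear result of [19] holds for every period, under a geometric condition. Its regularity exponents under the Generalized Optics Condition, $3$ for $f$ and $6$ for $g$, coincide with those of Theorem 2.1 for $k=0$. Galdi, Muha and Webster [9] and Laurent and Rivas [13] derive periodic well-posedness from polynomial stability, and [13] also treats nonlinear equations with small sources. Muha, Schwarzacher and Webster [20] show that trapping can make the heat-wave system resonate under smooth forces, for a dense set of periods.

For Navier–Stokes fluids, periodic solutions for large data are known when the structure is a spring-mounted rigid body [4, 5]. The results for plates [16, 18] restrict the size of the force, and those for thick layers [6, 17] use viscoelasticity of the solid. To our knowledge, Theorems 2.1 and 2.2 are the first large-data periodic existence results for a Navier–Stokes fluid coupled to an undamped bulk solid.

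Several ingredients are classical:

- Removing a null set of periods to control small divisors is standard for wave equations [23]. A related principle in scattering theory appears in [12].
- Lemma 4.1 is a form of Kato's smoothing estimate [11].
- The weak transmission of high frequencies across a heat-wave interface was analyzed in [25].
- Treating sums over dilates by means of Dirichlet polynomials is a standard device of analytic number theory.

The new step is the sampled estimate of Theorem 4.5, together with its use in the nonlinear problem.

We note three limitations. The interface is fixed, whereas it moves in [6, 16, 17, 18]. We obtain finite energy only for $d=2$. Finally, we prove existence and bounds for periodic solutions; for a nonlinear system this is not known to imply that all trajectories are bounded (see [15]).

## 3. Reduction to the Fluid Domain

It suffices to treat almost every $\omega$ in a fixed interval $I=[\omega_1,\omega_2]\subset(0,\infty)$. Throughout, $N\in\{1,2,4,\dots\}$ and $J_N=[N\omega_1,2N\omega_2]$. Implicit constants may depend on the domains, $\nu$, $\mathsf C$ and $I$, and on $\omega$ once it is fixed. They never depend on $N$ or on the forces.

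### 3.1 Extensions into the Solid

Put $[v]_N^2=N\|v\|_{L^2(\Gamma)}^2+\|v\|_V^2$.

**Lemma 3.1.** *There is a linear map $X_N:V\to H^1(\Omega_S)$ with $(v,X_Nv)\in\mathcal V$ and*

$$
N^2\|X_Nv\|^2+\|\nabla X_Nv\|^2\lesssim[v]_N^2 .
$$

*Proof.* Multiply a fixed bounded extension $\psi$ of $v$ by $(1-N\operatorname{dist}(\cdot,\partial\Omega_S))_+$. Then use the following inequality, valid in Lipschitz domains:

$$
\int_{\{\operatorname{dist}(\cdot,\partial\Omega_S)<1/N\}}|\psi|^2\lesssim N^{-1}\|\psi\|^2_{L^2(\partial\Omega_S)}+N^{-2}\|\nabla\psi\|^2 .\qquad\square
$$

Let $\mu_j^2$ be the eigenvalues of $e$ on $H^1_0(\Omega_S)$. By the min-max principle, $\mu_j\gtrsim j^{1/d}$. For real $\tau$ put

$$
\delta(\tau)=\min_j\big||\tau|-\mu_j\big|,\qquad \ell_\tau(\psi,\psi')=e(\psi,\psi')-\tau^2(\psi,\psi'),\qquad\|\psi\|_\tau^2=e(\psi,\psi)+\tau^2\|\psi\|^2 .
$$

For $|\tau|\in J_N$, Korn's inequality gives $\|\psi\|_\tau\approx\|\nabla\psi\|+N\|\psi\|$.

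Suppose $\tau\neq0$ and $\delta(\tau)>0$. The operator $D_\tau:H^1_0\to H^{-1}$ of $\ell_\tau$ is invertible. With respect to $\|\cdot\|_\tau$ and its dual norm,

$$
\|D_\tau^{-1}\|=\sup_j\frac{\mu_j^2+\tau^2}{|\mu_j^2-\tau^2|}\le1+\frac{2|\tau|}{\delta(\tau)} .\tag{3.1}
$$

Let $E_\tau v$ be the unique function with $(v,E_\tau v)\in\mathcal V$ and $\ell_\tau(E_\tau v,\cdot)=0$ on $H^1_0(\Omega_S)$. Since $E_\tau v=X_Nv-D_\tau^{-1}\ell_\tau(X_Nv,\cdot)$, we have

$$
\|E_\tau v\|_\tau\lesssim N^{1/2}\big(1+N/\delta(\tau)\big)\|v\|_V,\qquad|\tau|\in J_N.\tag{3.2}
$$

### 3.2 The Reduced Equation

For $s\in\mathbb C\setminus\{0\}$ define a form on $\mathcal V$ by

$$
\mathcal L_s(U,\Phi)=s(U,\Phi)+a(U,\Phi)+s^{-1}e(U,\Phi).
$$

For $s=i\tau$, this form is block diagonal for the splitting

$$
\mathcal V=\{(v,E_\tau v):v\in V\}\oplus\big(\{0\}\times H^1_0(\Omega_S)\big).
$$

The second block is $(i\tau)^{-1}D_\tau$. The first is the operator $L(\tau):V\to V'$ given by

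$$
\langle L(\tau)u,v\rangle=a(u,v)+i\tau(u,v)+(i\tau)^{-1}\ell_\tau(E_\tau u,E_\tau v).
$$

Since $\operatorname{Re}\langle L(\tau)v,v\rangle=\|v\|_V^2$, the inverse $G(\tau)=L(\tau)^{-1}$ exists. In particular, $\mathcal L_{i\tau}$ is invertible.

For $\tau=0$, let $V^0$ be the closed subspace of those $v\in V$ with $(v,r)\in\mathcal V$ for some $r\in\mathcal N$. This $r$ is unique, and we denote it by $E_0v$. We extend $E_0$ by zero on the orthogonal complement of $V^0$ in $V$. For $S\in V'$, define $G(0)S\in V^0$ by $a(G(0)S,v)=\langle S,v\rangle$ for all $v\in V^0$.

In all cases,

$$
\|G(\tau)S\|_V^2=\operatorname{Re}\langle S,G(\tau)S\rangle,\qquad\|G(\tau)\|_{V'\to V}\le1,\qquad G(\tau)^*=G(-\tau),\tag{3.3}
$$

and $G(-\tau)S=\overline{G(\tau)\bar S}$. Let $\mathcal G$ be the Fourier multiplier with symbol $G(n\omega)$. Define the reduced force $F$ by

$$
\langle F_n,v\rangle=\langle f_n,v\rangle+(g_n,E_{n\omega}v).
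$$

**Lemma 3.2.** *For almost every $\omega\in I$ we have*

$$
\|F\|_{H^k_\sharp(V')}\lesssim\|f\|_{H^k_\sharp(V')}+\|g\|_{H^{k+d+1}_\sharp(L^2)},\qquad k\ge0.\tag{3.4}
$$

*Suppose the right side is finite for $k=0$. A real $u\in L^2_\sharp(V)$ is the velocity of a very weak solution if and only if, coefficient by coefficient,*

$$
u=\mathcal G\big(F-B(u,u)\big).\tag{3.5}
$$

*In that case $w$ and $r$ are determined by $u$, and*

$$
\begin{aligned}
\|w_n\|_{H^1}+|n|\,\|w_n\|&\lesssim|n|^{d+1}\big(\|u_n\|_V+\|g_n\|\big),\qquad n\ne0,\\
\|w_0\|_{H^1}+\|r\|&\lesssim\|f_0\|_{V'}+\|g_0\|+\|u\|_{L^2_\sharp(V)}+\|u\|^2_{L^2_\sharp(V)} .
\end{aligned}\tag{3.6}
$$

*Proof.* For $n\ge1$, the set $\{\omega\in I:\delta(n\omega)<n^{-d-1/2}\}$ is covered by $O(n^d)$ intervals of length $2n^{-d-3/2}$. By the Borel–Cantelli lemma, for almost every $\omega$ we have $\delta(n\omega)\gtrsim|n|^{-d-1/2}$ for all $n\ne0$. Then (3.2) gives

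$$
\|E_{n\omega}v\|_{n\omega}\lesssim|n|^{d+2}\|v\|_V,\qquad \|E_{n\omega}v\|\lesssim|n|^{d+1}\|v\|_V ,
$$

which proves (3.4).

Let $B_n$ be the coefficients of $B(u,u)\in L^1_\sharp(V')$. For $\tau=n\omega\neq0$, the $n$th harmonic of (1.3) reads

$$
\mathcal L_{i\tau}(U_n,\Phi)=\langle f_n-B_n,\Phi\rangle+(g_n,\Phi),\qquad U_n=(u_n,i\tau w_n)\in\mathcal V .
$$

By the block structure, this is equivalent to

$$
u_n=G(\tau)(F_n-B_n),\qquad w_n=(i\tau)^{-1}E_\tau u_n+D_\tau^{-1}g_n .
$$

The first line of (3.6) follows from (3.1) and (3.2).

For $n=0$ the conditions are $(u_0,r)\in\mathcal V$ and

$$
e(w_0,\Phi)=\langle f_0-B_0,\Phi\rangle+(g_0,\Phi)-a(u_0,\Phi),\qquad\Phi\in\mathcal V .
$$

The first says that $u_0\in V^0$ and $r=E_0u_0$. Given this, the right side vanishes for all $\Phi$ with $\Phi|_{\Omega_S}\in\mathcal N$ exactly when $u_0=G(0)(F_0-B_0)$. It then defines a bounded functional on $W/\mathcal N$. Korn's inequality and the Lax–Milgram lemma give $w_0$ and its bound. $\square$

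## 4. Linear Estimates

Put $R(\tau)=(i\tau+A)^{-1}$ and $K(\tau)=G(\tau)-R(\tau)$. Then $\|K(\tau)\|_{V'\to V}\le2$ and $K(\tau)^*=K(-\tau)$. Let $\mathcal R$ and $\mathcal K$ be the corresponding multipliers.

We will use that, for measurable $h\ge0$,

$$
\int_I\sum_{N\le n<2N}h(n\omega)\,d\omega=\sum_{N\le n<2N}\frac1n\int_{nI}h\le\int_{J_N}h(\tau)\,d\tau .\tag{4.1}
$$

### 4.1 Averages in Frequency

**Lemma 4.1.** *Let $p\in L^2(\mathbb R^d)$ and $q\in H^1(\Omega_S)$, and put $\mathcal E_0=\|p\|^2+e(q,q)$. Let $U(s)\in\mathcal V$ solve*

$$
\mathcal L_s(U,\Phi)=(p,\Phi)+s^{-1}e(q,\Phi),\qquad \Phi\in\mathcal V.
$$

*Then $\displaystyle\int_{\mathbb R}\big\|U(i\tau)|_{\Omega_F}\big\|_V^2\,d\tau\le\pi\mathcal E_0$.*

*Proof.* For $\operatorname{Re}s>0$ the form $\mathcal L_s$ is coercive, so $U(s)$ is holomorphic there. It is continuous up to every point $i\tau\neq0$ with $\delta(\tau)>0$, since $\mathcal L_{i\tau}$ is invertible.

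Put $z=(U|_{\Omega_S}-q)/s$ and $\mathcal E=\|U\|^2+e(z,z)$. Taking $\Phi=U$ and real parts gives

$$
(\operatorname{Re}s)\,\mathcal E+a(U,U)=\operatorname{Re}\big[(U,p)-e(z,q)\big]=:h(s).
$$

The function $h$ is harmonic and nonnegative. Since $(\operatorname{Re}s)\mathcal E\le h\le(\mathcal E\mathcal E_0)^{1/2}$, we have $h(s)\le\mathcal E_0/\operatorname{Re}s$. For $\sigma,\rho>0$, Poisson's formula in $\{\operatorname{Re}s>\sigma\}$ yields

$$
\int_{\mathbb R}\frac{\rho^2}{\rho^2+\tau^2}\,h(\sigma+i\tau)\,d\tau=\pi\rho\,h(\sigma+\rho)\le\pi\mathcal E_0 .
$$

Let $\rho\to\infty$, use $a(U,U)\le h$, and let $\sigma\to0$ with Fatou's lemma. $\square$

**Corollary 4.2.** *For almost every $\omega\in I$ and every $j$, we have $\sum_{n\in\mathbb Z}\|G(n\omega)\xi_j\|_V^2<\infty$.*

*Proof.* Apply Lemma 4.1 with $p=\xi_j\mathbf 1_{\Omega_F}$ and $q=0$, so that $U(i\tau)|_{\Omega_F}=G(\tau)\xi_j$. Then sum (4.1) over $N$; the intervals $J_N$ have bounded overlap. Negative $n$ follow by conjugation. $\square$

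**For the rest of this section, $d=2$.**

**Lemma 4.3.** *For all $j$, all $S\in V'$ and all $\lambda\ge1$,*

$$
\int_{J_N}\|K(\tau)\xi_j\|_V^2\,d\tau\lesssim\frac{[\xi_j]_N^2}{N^2+\alpha_j^2},\tag{4.2}
$$

$$
\int_{J_N}\|K(\tau)S\|_V^2\,d\tau\lesssim N^{1/2}\|S\|_{V'}^2,\tag{4.3}
$$

$$
\sum_{\alpha_j\le\lambda}[\xi_j]_N^2\lesssim N\lambda\log(2\lambda)+\lambda^2 .\tag{4.4}
$$

*Proof.* For $v\in V$, let $M(\tau)v$ be the fluid part of the solution $U$ of

$$
\mathcal L_{i\tau}(U,\Phi)=-i\tau(X_Nv,\Phi)_{L^2(\Omega_S)}-(i\tau)^{-1}e(X_Nv,\Phi).
$$

Apply Lemma 4.1 separately to $(p,q)=(X_Nv,0)$ and to $(p,q)=(0,X_Nv)$. With Lemma 3.1, this gives

$$
\int_{J_N}\|M(\tau)v\|_V^2\,d\tau\lesssim N^2\|X_Nv\|^2+e(X_Nv,X_Nv)\lesssim[v]_N^2 .\tag{4.5}
$$

If $v=R(\tau)S$, then $U=(G(\tau)S,E_\tau G(\tau)S)-(v,X_Nv)$ solves the equation defining $M(\tau)v$. Hence

$$
K(\tau)=M(\tau)R(\tau).
$$

Since $R(\tau)\xi_j=(i\tau+\alpha_j)^{-1}\xi_j$, we obtain (4.2).

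For (4.3), let $v(\sigma)=R(\sigma)S$ with $\sigma\in J_N$. The spectral theorem gives

$$
\|v\|_V+N^{1/2}\|v\|_H+N\|v\|_{V'}\lesssim\|S\|_{V'}.
$$

We also have the trace inequality $\|v\|^2_{L^2(\Gamma)}\lesssim\|v\|_H\|v\|_V$, and $v'(\sigma)=-iR(\sigma)v(\sigma)$. Therefore

$$
[v(\sigma)]_N+N[v'(\sigma)]_N\lesssim N^{1/4}\|S\|_{V'} .
$$

Fix $\tau_0\in J_N$. For almost every $\tau\in J_N$,

$$
\|K(\tau)S\|_V\le\|M(\tau)v(\tau_0)\|_V+\int_{J_N}\|M(\tau)v'(\sigma)\|_V\,d\sigma .
$$

Minkowski's inequality and (4.5) give (4.3).

For (4.4), note that the trace map $V\to L^2(\Gamma)$ factors through $H^{1/2}(\partial\Omega_F)$, and that $\partial\Omega_F$ is a finite union of bi-Lipschitz images of a circle. By Fourier series, the singular values of the trace map therefore satisfy $s_m\lesssim m^{-1/2}$. The vectors $\alpha_j^{-1/2}\xi_j$ with $\alpha_j\le\lambda$ are orthonormal in $V$, and there are at most $C\lambda$ of them. Hence

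$$
\sum_{\alpha_j\le\lambda}\|\xi_j\|^2_{L^2(\Gamma)}\le\lambda\sum_{m\le C\lambda}s_m^2\lesssim\lambda\log(2\lambda),\qquad\sum_{\alpha_j\le\lambda}\|\xi_j\|_V^2\lesssim\lambda^2.\qquad\square
$$

### 4.2 From Averages to Harmonics

For a fixed source $S$, (4.1) and (4.3) show that the echo is small for most $\omega$. In the nonlinear problem the source depends on $\omega$, so we need one exceptional set for all sources. We obtain it from the following classical bound.

**Lemma 4.4.** *There is an absolute constant $c\in(0,1/4]$ such that*

$$
\Big|\sum_{N\le n<2N}n^{it}\Big|\lesssim N^{1-c}\qquad\text{for }N^{1/4}\le|t|\le N^{20}.
$$

*Proof.* For $|t|\le N$, the Kusmin–Landau inequality [10, Theorem 2.1] bounds the sum by $O(N/|t|)$.

For $|t|>N$, choose an integer $2\le k\le21$ with $\lambda:=|t|N^{-k}\in[N^{-3/2},N^{-1/2}]$. The $k$th derivative of the phase $t\log x$ is comparable to $\lambda$ in absolute value on $[N,2N]$. With $m=2^{k-1}$, van der Corput's theorem [22, Theorems 5.9 and 5.13] bounds the sum by a constant times

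$$
N\lambda^{1/(2m-2)}+N^{1-2/m}\lambda^{-1/(2m-2)}.
$$

Both terms save a power of $N$, since $3/(4m-4)<2/m$ for $m\geq2$. $\square$

**Theorem 4.5.** *There is an absolute constant $\kappa\in(0,1/2)$ such that, for almost every $\omega\in I$,*

$$
\sum_{N\le|n|<2N}\|K(n\omega)S\|_V^2\le C_\omega N^{-2\kappa}\|S\|_H^2\qquad\text{for all }N\text{ and all }S\in H.\tag{4.6}
$$

*Proof.* Put $\eta=c/4$ and $\kappa=\eta/4$. By conjugation it suffices to treat $n>0$. It also suffices to treat all large $N$, since $\|K\|_{V'\to V}\le2$. Split $S=S^{\rm lo}+S^{\rm mid}+S^{\rm hi}$ according to

$$
\alpha_j\le N^{1-\eta},\qquad N^{1-\eta}<\alpha_j\le N^{1+\eta},\qquad\alpha_j>N^{1+\eta}.
$$

**Step 1: High and low modes.** The contribution of $S^{\rm hi}$ is at most $4N\|S^{\rm hi}\|_{V'}^2\le4N^{-\eta}\|S\|_H^2$.

The contribution of $S^{\rm lo}$ is at most $\beta_N(\omega)\|S\|_H^2$, where

$$
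\beta_N(\omega)=\sum_{N\le n<2N}\ \sum_{\alpha_j\le N^{1-\eta}}\|K(n\omega)\xi_j\|_V^2 .
$$

By (4.1), (4.2) and (4.4), we have $\int_I\beta_N\lesssim N^{-\eta}\log(2N)$. Markov's inequality and the Borel–Cantelli lemma give $\beta_N(\omega)\le N^{-\eta/2}$ for almost every $\omega$ and all large $N$.

**Step 2: A matrix function.** The vectors $\alpha_j^{1/2}\xi_j$ are orthonormal in $V'$. For $e^x\in J_N$, define the Hermitian matrix $Q(x)$ by

$$
\langle Q(x)\zeta,\zeta\rangle=\Big\|K(e^x)\sum_{\alpha_j\le N^{1+\eta}}\zeta_j\alpha_j^{1/2}\xi_j\Big\|_V^2 ,
$$

and put $Q(x)=0$ for other $x$. Its size is $O(N^2)$, its support has bounded length, and $0\le Q\le4$. With $\tau=e^x$ we have $dx\approx d\tau/N$, so (4.3) gives

$$
\int\langle Q(x)\zeta,\zeta\rangle\,dx\lesssim N^{-1/2}|\zeta|^2 .\tag{4.7}
$$

For the Hilbert–Schmidt norm, (4.2), (4.4) and the inequality $\alpha_j/(N^2+\alpha_j^2)\le1/N$ give

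$$
\int\|Q\|_{HS}^2\,dx\le4\int\operatorname{tr}Q\,dx\lesssim N^{-2}\sum_{\alpha_j\le N^{1+\eta}}[\xi_j]_N^2\lesssim N^{2\eta}.\tag{4.8}
$$

**Step 3: Regularity of $Q$.** Let $0<\delta\le1$, and let $\tau,\tau'\in J_N$ satisfy $\delta(\tau),\delta(\tau')\ge\delta$. Since $E_\tau v-E_{\tau'}v\in H^1_0(\Omega_S)$,

$$
\ell_\tau(E_\tau u,E_\tau v)-\ell_{\tau'}(E_{\tau'}u,E_{\tau'}v)=(\tau'^2-\tau^2)(E_\tau u,E_{\tau'}v).
$$

With (3.2), this gives $\|L(\tau)-L(\tau')\|_{V\to V'}\lesssim N\delta^{-2}|\tau-\tau'|$. By the resolvent identity and (3.3), the same bound holds for $\|K(\tau)-K(\tau')\|_{V'\to V}$.

Let $|h|\le1$. Only $O(N^2)$ of the $\mu_j$ lie within distance $1$ of $J_N$. So, outside a set of $x$ of measure $O(N\delta+|h|)$, we have the operator norm bound

$$
\|Q(x+h)-Q(x)\|\lesssim N^2\delta^{-2}|h| .
$$

Choosing $\delta=|h|^{2/5}$, we get

$$
\int\|Q(x+h)-Q(x)\|_{HS}^2\,dx\lesssim N^2\big(N^4\delta^{-4}h^2+N\delta+|h|\big)\lesssim N^6|h|^{2/5}.
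$$

Averaging over $0<h<N^{-20}$ and using Plancherel's theorem, we obtain

$$
\int_{|t|\ge N^{20}}\|\widehat Q(t)\|^2_{HS}\,dt\lesssim N^{-2}.\tag{4.9}
$$

**Step 4: Sampling.** Put $\Theta(y)=\sum_{N\le n<2N}Q(y+\log n)$, so that

$$
\widehat\Theta(t)=\widehat Q(t)\sum_{N\le n<2N}n^{it}.
$$

Fix a real Schwartz function $\varrho$ with $\widehat\varrho=1$ on $[-1,1]$, and put $\varrho_N(x)=N^{1/4}\varrho(N^{1/4}x)$. Since $Q\ge0$, (4.7) bounds the operator norm of $Q*\varrho_N$ by $CN^{1/4}N^{-1/2}$ at every point. Thus

$$
\|\Theta*\varrho_N(y)\|\lesssim N^{3/4}\qquad\text{for all }y .
$$

The Fourier transform of $\Theta-\Theta*\varrho_N$ vanishes for $|t|\le N^{1/4}$. For $|t|\le N^{20}$ we use Lemma 4.4 and (4.8). For larger $|t|$ we use (4.9) and bound the exponential sum by $N$. This gives

$$
\int\|\Theta-\Theta*\varrho_N\|_{HS}^2\,dy\lesssim N^{2-2c+2\eta}+1\lesssim N^{2-6\eta}.
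$$

By Chebyshev's inequality, $\|\Theta(y)\|\lesssim N^{1-2\eta}$ outside a set of $y$ of measure $O(N^{-2\eta})$. These measures are summable over dyadic $N$. So the bound holds at $y=\log\omega$ for almost every $\omega\in I$ and all large $N$. For such $\omega$ and $N$,

$$
\sum_{N\le n<2N}\|K(n\omega)S^{\rm mid}\|_V^2\lesssim N^{1-2\eta}\|S^{\rm mid}\|_{V'}^2\le N^{-\eta}\|S\|_H^2 .
$$

Together with Step 1, this proves (4.6). $\square$

### 4.3 Space-Time Estimates

For $0\le\theta\le1$, let $V_\theta=\mathcal D(A^{\theta/2})$, with dual $V_{-\theta}$. Put

$$
Y_\theta=L^{2/\theta}_\sharp(V_\theta),\qquad Y_\theta^*=L^{2/(2-\theta)}_\sharp(V_{-\theta}).
$$

Thus $Y_0=L^\infty_\sharp(H)$, $Y_1=L^2_\sharp(V)$, $Y_0^*=L^1_\sharp(H)$ and $Y_1^*=L^2_\sharp(V')$. By Hölder's inequality, $\|v\|_{Y_\theta}$ is log-convex in $\theta$. Set

$$
Y=Y_{1/3}\cap Y_1,\qquad Z=Y_{2/3}^*,\qquad\beta=(1-\kappa)/3<1/3 .
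$$

The same spaces over a time interval $\Lambda$ are written $Y(\Lambda)$, $Z(\Lambda)$, and so on. Let $\Pi_N$ be the projection onto the harmonics $|n|<N$.

**Proposition 4.6.** *Let $\omega$ satisfy (4.6). Then*

$$
\|\mathcal GS\|_{Y_0\cap Y_1}\lesssim\|S\|_{Y_1^*},\qquad\|\mathcal GS\|_{Y_\beta\cap Y_1}\lesssim\|S\|_Z,\tag{4.10}
$$

$$
\|(1-\Pi_N)\mathcal KS\|_Y+\|(1-\Pi_N)\mathcal RS\|_{L^2_\sharp(H)}\lesssim N^{-\kappa/3}\|S\|_Z .\tag{4.11}
$$

*Moreover, for $S\in Z$ the function $v=\mathcal RS$ belongs to $C_\sharp(H)\cap Y_1$. On every interval $\Lambda=[t_0,t_1]$ of length at most $T$,*

$$
\|v\|_{Y_0(\Lambda)}+\|v\|_{Y_1(\Lambda)}\lesssim\|v(t_0)\|_H+\|S\|_{Z(\Lambda)} .\tag{4.12}
$$

*Proof.* We begin with $\mathcal R$. Let $S$ be a trigonometric polynomial, so that $v_t+Av=S$. Test with $v$ and use

$$
\int_\Lambda|\langle S,v\rangle|\le\|S\|_{Z(\Lambda)}\|v\|_{Y_0(\Lambda)}^{1/3}\|v\|_{Y_1(\Lambda)}^{2/3}.
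$$

This gives (4.12). Over a full period, $\|v\|_{Y_1}^2\le\|S\|_Z\|v\|_{Y_{2/3}}$, and some $t_0$ satisfies $\|v(t_0)\|_H\lesssim\|v\|_{Y_1}$. With (4.12) and Young's inequality, it follows that $\|v\|_{Y_0\cap Y_1}\lesssim\|S\|_Z$. The same argument applies with $Y_1^*$ in place of $Z$, and the estimates extend by density.

Also, $\|R(n\omega)\|_{V_{-2/3}\to H}\lesssim|n|^{-2/3}$ and $\|S_n\|_{V_{-2/3}}\lesssim\|S\|_Z$. By Parseval's identity, the second term in (4.11) is $O(N^{-1/6}\|S\|_Z)$.

Now let $\mathcal K_N=(\Pi_{2N}-\Pi_N)\mathcal K$. Its norms satisfy

$$
\|\mathcal K_N\|_{Y_0^*\to Y_1}\lesssim N^{-\kappa},\quad\|\mathcal K_N\|_{Y_1^*\to Y_0}\lesssim N^{-\kappa},\quad\|\mathcal K_N\|_{Y_0^*\to Y_0}\lesssim N,\quad\|\mathcal K_N\|_{Y_1^*\to Y_1}\le2 .
$$

For the first bound, write

$$
\mathcal K_NS(t)=\frac1T\int_0^T\sum_{N\le|n|<2N}e^{in\omega(t-s)}K(n\omega)S(s)\,ds,
$$

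and apply Minkowski's inequality, Parseval's identity and (4.6). The second bound is dual to the first. The last two follow from $\|K\|_{V'\to V}\le2$.

We now use complex interpolation [3, Theorem 5.1.2]. The first and fourth bounds, with weights $1/3$ and $2/3$, give

$$
\|\mathcal K_N\|_{Z\to Y_1}\lesssim N^{-\kappa/3}.
$$

The first three bounds, with weights $\beta$, $2/3$ and $1/3-\beta$, give

$$
\|\mathcal K_N\|_{Z\to Y_\beta}\lesssim N^{-\kappa(\beta+2/3)+\kappa/3}\le N^{-\kappa/3}.
$$

These two bounds, and the bound from $Y_1^*$ to $Y_0$, are summable over dyadic $N$. The harmonic $n=0$ is bounded from $L^1_\sharp(V')$ to $L^\infty_\sharp(V)$, and $\mathcal G:Y_1^*\to Y_1$ is bounded by (3.3). Since $Y_\beta\cap Y_1\subset Y$, this proves (4.10) and (4.11). $\square$

## 5. Construction of Solutions

Fix $\omega$ for which Lemma 3.2 and Corollary 4.2 hold. When $d=2$, require (4.6) as well. Put $\rho=\|F\|_{L^2_\sharp(V')}$.

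### 5.1 Approximate Solutions and Proof of Theorem 2.2

On the space of real trigonometric polynomials with values in $V$ and harmonics $|n|<N$, consider the equation

$$
u=\lambda\,\Pi_N\mathcal G\big(F-B(u,u)\big),\qquad0\le\lambda\le1 .\tag{5.1}
$$

The right side is a completely continuous function of $u$. This follows from the first formula in (1.2) and the compactness of $V\subset L^4(\Omega_F)$.

By (3.3), a solution satisfies $\|u_n\|_V^2=\lambda\operatorname{Re}\langle F_n-B_n,u_n\rangle$ for $|n|<N$. Summing over $n$ and using $\langle B(u,u),u\rangle=0$, we get

$$
\|u\|_{L^2_\sharp(V)}\le\rho .\tag{5.2}
$$

The Leray–Schauder theorem therefore provides a solution $u^N$ for $\lambda=1$.

By (5.2), the coefficients of $F-B(u^N,u^N)$ are bounded in $V'$ by a constant $C_0$ independent of $n$ and $N$. So (3.3) gives

$$
|(u^N_n,\xi_j)|\le C_0\|G(-n\omega)\xi_j\|_V .
$$

The right side is square summable in $n$ by Corollary 4.2. Hence, for each $j$, the functions $(u^N,\xi_j)$ form a precompact subset of $L^2(0,T)$.

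Since $\alpha_j\to\infty$, this and (5.2) show that $\{u^N\}$ is precompact in $L^2_\sharp(H)$. By the Gagliardo–Nirenberg inequality, it is precompact in $L^2_\sharp(L^4)$. Thus a subsequence converges to some $u$, strongly in $L^2_\sharp(L^4)$ and weakly in $L^2_\sharp(V)$.

By (1.2), each coefficient of $B(u^N,u^N)$ converges weakly in $V'$ to the corresponding coefficient of $B(u,u)$. So $u$ satisfies (3.5) and (5.2). Lemma 3.2 completes the proof of Theorem 2.2. $\square$

### 5.2 Uniform Estimates

From now on, $d=2$. By interpolation, $V_\theta\subset H^\theta(\Omega_F)$. Consequently $V_{1/3}\subset L^3(\Omega_F)$ and $V_{2/3}\subset L^6(\Omega_F)$, and the trace maps $V_{2/3}$ into $H^{1/6}(\partial\Omega_F)\subset L^3(\partial\Omega_F)$. The second formula in (1.2) gives

$$
\|B(u,y)\|_{V_{-2/3}}\lesssim\|u\|_{V_{1/3}}\|y\|_V+\|u\|_{V_{2/3}}\|y\|_{V_{2/3}} .
$$

By Hölder's inequality in time and log-convexity,

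$$
\|B(u,y)\|_{Z(\Lambda)}\lesssim\|u\|_{Y(\Lambda)}\|y\|_{Y(\Lambda)},\qquad\|B(u,u)\|_Z\lesssim\|u\|_{Y_{1/3}}\|u\|_{Y_1},\tag{5.3}
$$

with constants independent of $\Lambda$.

**Lemma 5.1.** *There is $\gamma>1$ with the following property. If $u=u^N$, or if $u\in Y$ solves (3.5), then $\|u\|_Y\lesssim\rho+\rho^\gamma$, uniformly in $N$.*

*Proof.* The projections $\Pi_N$ are uniformly bounded on $Y_\theta$ for $0<\theta\le1$, and they converge strongly to the identity there. This is M. Riesz's theorem for Hilbert space valued functions.

Let $u\in Y$ solve (3.5). By (3.3),

$$
\|\Pi_Nu\|_{Y_1}^2=\int_0^T\langle F-B(u,u),\Pi_Nu\rangle\,dt .
$$

Since $B(u,u)\in Z$ and $\Pi_Nu\to u$ in $Y_{2/3}$, we obtain (5.2) in this case too.

In both cases, (4.10) and (5.3) show that $u\in Y_\beta$ and

$$
\|u\|_{Y_\beta}\lesssim\rho+\rho\|u\|_{Y_{1/3}}\le\rho+\rho^{2-\vartheta}\|u\|_{Y_\beta}^\vartheta,\qquad\vartheta=\frac2{3(1-\beta)} .
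$$

Since $\beta<1/3$, we have $\vartheta<1$. Young's inequality proves the claim with $\gamma=(2-\vartheta)/(1-\vartheta)$. $\square$

The next lemma controls the linearized equation about a large solution, up to a very weak norm of the source. Put

$$
\|S\|_*=\sup_n\,(1+|n|)^{-1}\|S_n\|_{V'}.
$$

**Lemma 5.2.** *Let $\|u\|_Y,\|\tilde u\|_Y\le m$. Suppose that $y,z\in Y$ satisfy*

$$
y=z-\mathcal GS,\qquad S=B(y,u)+B(\tilde u,y).
$$

*Then $\|y\|_Y\le C(m)\big(\|z\|_Y+\|S\|_*\big)$.*

*Proof.* Put $v=\mathcal RS$ and $z'=z-\mathcal KS$, so that $y=z'-v$. Choose $t_0$ with $\|v(t_0)\|_H\lesssim\|v\|_{L^2_\sharp(H)}$.

Let $\varepsilon>0$. The time exponents in $Y$ are finite. So we can divide $[t_0,t_0+T]$ into at most $C(m,\varepsilon)$ intervals $\Lambda_i=[t_i,t_{i+1}]$, on each of which $\|u\|_{Y(\Lambda_i)}+\|\tilde u\|_{Y(\Lambda_i)}\le\varepsilon$. By (4.12) and (5.3),

$$
\|v\|_{Y_0(\Lambda_i)}+\|v\|_{Y_1(\Lambda_i)}\lesssim\|v(t_i)\|_H+\varepsilon\big(\|z'\|_Y+\|v\|_{Y(\Lambda_i)}\big).
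$$

Fix $\varepsilon$ so small that the last term can be absorbed. Iterating over $i$, we get

$$
\|y\|_Y\le C_1(m)\big(\|z\|_Y+\|\mathcal KS\|_Y+\|\mathcal RS\|_{L^2_\sharp(H)}\big).
$$

For the harmonics $|n|\ge N$ we use (4.11) and (5.3). For the others we use the bounds from $V'$ to $V$. Thus

$$
\|\mathcal KS\|_Y+\|\mathcal RS\|_{L^2_\sharp(H)}\lesssim N^{-\kappa/3}m\|y\|_Y+N^2\|S\|_* .
$$

Choosing $N=N(m)$ large completes the proof. $\square$

**Proposition 5.3.** *Let $u\in Y$ solve (3.5), with $F\in H^j_\sharp(V')$. Then $\partial_t^ju\in Y$, and its norm is bounded by a nondecreasing function of $\|F\|_{H^j_\sharp(V')}$.*

*Proof.* The case $j=0$ is Lemma 5.1. Assume the claim up to order $j$, and let $F\in H^{j+1}_\sharp(V')$. By Leibniz's rule and (5.3), $\partial_t^jB(u,u)$ is bounded in $Z$.

Let $\delta_h$ be the difference quotient in time, and put $y=\delta_h\partial_t^ju\in Y$. Then

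$$
\delta_h\partial_t^jB(u,u)=S+S',\qquad S=B(y,u)+B\big(u(\cdot+h),y\big).
$$

Every term of $S'$ is bilinear in a translate of some $\partial_t^iu$ with $i\le j$ and in some $\delta_h\partial_t^lu$ with $l\le j-1$. So $S'$ is bounded in $Z$, uniformly in $h$.

We have $y=z-\mathcal GS$ with $z=\mathcal G(\delta_h\partial_t^jF-S')$, and $z$ is bounded in $Y$ by (4.10). Since $\delta_h$ multiplies the $n$th coefficient by a number of modulus at most $|n|\omega$,

$$
\|S\|_*\lesssim\|\partial_t^jB(u,u)\|_Z+\|S'\|_Z .
$$

Lemma 5.2 now bounds $y$ in $Y$, uniformly in $h$. Since $Y$ is reflexive, the claim follows for $j+1$. $\square$

### 5.3 Conclusion of the Argument: Proof of Theorem 2.1

By Lemma 5.1, the solution constructed in Section 5.1 has $u\in Y$. So does every very weak solution with $u\in L^\infty_\sharp(H)$, because $Y_0\cap Y_1\subset Y$. For parts 1 and 2 it therefore suffices to estimate an arbitrary very weak solution with $u\in Y$.

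By (3.4), $F\in H^{k+3}_\sharp(V')$. Proposition 5.3 bounds $u$ in $H^{k+3}_\sharp(V)$, and hence $B(u,u)$ in $H^{k+3}_\sharp(V')$. Then (3.6) bounds $r$, and bounds $w$ in $H^k_\sharp(H^1)\cap H^{k+1}_\sharp(L^2)$.

It remains to obtain continuity in time at the top order. Apply $(\Pi_{N'}-\Pi_N)\partial_t^k$, with $N'>N\ge1$, to $u$, $w$, $f-B(u,u)$ and $g$. Call the results $\tilde u,\tilde w,\tilde f,\tilde g$. These are trigonometric polynomials, and $(\tilde u,\tilde w_t)$ takes values in $\mathcal V$. Testing with this pair gives

$$
\frac12\frac d{dt}\Big(\|\tilde u\|^2+\|\tilde w_t\|^2+e(\tilde w,\tilde w)\Big)=\langle\tilde f,\tilde u\rangle+(\tilde g,\tilde w_t)-\|\tilde u\|_V^2 .
$$

The supremum of this energy is at most its mean plus the $L^1$ norm of the right side. Both are controlled by the bounds already obtained, and both tend to zero as $N\to\infty$, uniformly in $N'$. With Korn's inequality, the Fourier series of $w$ therefore converges in $C^k_\sharp(H^1)\cap C^{k+1}_\sharp(L^2)$, with the required bound. This proves parts 1 and 2.

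Finally, the velocities $u,u'$ of two finite energy solutions satisfy

$$
u-u'=-\mathcal G\big(B(u-u',u)+B(u',u-u')\big).
$$

By (4.10), (5.3) and Lemma 5.1,

$$
\|u-u'\|_Y\lesssim(\rho+\rho^\gamma)\|u-u'\|_Y .
$$

So $u=u'$ when $\rho$ is small. In view of (3.4) and Lemma 3.2, this proves part 3. $\square$

## References

[1] G. Avalos and R. Triggiani, Boundary feedback stabilization of a coupled parabolic-hyperbolic Stokes–Lamé PDE system, *J. Evol. Equ.* 9 (2009), 341–370.

[2] V. Barbu, Z. Grujić, I. Lasiecka and A. Tuffaha, Existence of the energy-level weak solutions for a nonlinear fluid-structure interaction model, *Contemp. Math.* 440 (2007), 55–82.

[3] J. Bergh and J. Löfström, *Interpolation Spaces*, Springer, 1976.

[4] D. Bonheure and G. P. Galdi, Global weak solutions to a time-periodic body-liquid interaction problem, arXiv:2309.06602.

[5] D. Bonheure, G. P. Galdi and C. Patriarca, Forced oscillations of a spring-mounted body by a viscous liquid: rotational case, arXiv:2504.07716.

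[6] F. Brandt, C. Mîndrilă and A. Roy, Strong time-periodic solutions for a multilayered fluid-structure interaction system with nonlinear coupling, arXiv:2507.07918.

[7] K. Disser and M. Luckas, Global existence and convergence to pressure waves in nonlinear fluid-structure interaction, arXiv:2209.10982.

[8] G. P. Galdi, M. Mohebbi, R. Zakerzadeh and P. Zunino, Hyperbolic-parabolic coupling and the occurrence of resonance in partially dissipative systems, in *Fluid-Structure Interaction and Biomedical Applications*, Birkhäuser, 2014, 197–256.

[9] G. P. Galdi, B. Muha and J. T. Webster, From polynomial stability to periodic well-posedness in partially dissipative systems, arXiv:2605.12892.

[10] S. W. Graham and G. Kolesnik, *Van der Corput's Method of Exponential Sums*, Cambridge University Press, 1991.

[11] T. Kato, Wave operators and similarity for some non-selfadjoint operators, *Math. Ann.* 162 (1966), 258–279.

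[12] D. Lafontaine, E. A. Spence and J. Wunsch, For most frequencies, strong trapping has a weak effect in frequency-domain scattering, arXiv:1903.12172.

[13] C. Laurent and I. Rivas, Periodic solutions for weakly damped systems, arXiv:2605.18321.

[14] J.-L. Lions, *Quelques méthodes de résolution des problèmes aux limites non linéaires*, Dunod, 1969.

[15] G. Mazzone and M. Mohebbi, On periodic motions of a harmonic oscillator interacting with incompressible fluids, *Physica D* (2024), 134259.

[16] C. Mîndrilă, Time-periodic solutions for viscous fluids interacting with nonlinear Koiter plates, arXiv:2605.19051.

[17] C. Mîndrilă and A. Roy, Multilayered fluid-structure interactions: existence of weak solutions for time-periodic and initial-value problems, arXiv:2501.06820.

[18] C. Mîndrilă and S. Schwarzacher, Time-periodic weak solutions for an incompressible Newtonian fluid interacting with an elastic plate, *SIAM J. Math. Anal.* 54 (2022), 4139–4162.

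[19] S. Mosný, B. Muha, S. Schwarzacher and J. T. Webster, Time-periodic solutions for hyperbolic-parabolic systems, arXiv:2412.18801.

[20] B. Muha, S. Schwarzacher and J. T. Webster, Range failure, resolvent growth, and resonance in partially dissipative systems, arXiv:2609.17712.

[21] G. Prodi, Qualche risultato riguardo alle equazioni di Navier–Stokes nel caso bidimensionale, *Rend. Sem. Mat. Univ. Padova* 30 (1960), 1–15.

[22] E. C. Titchmarsh, *The Theory of the Riemann Zeta-Function*, 2nd ed., Oxford University Press, 1986.

[23] O. Vejvoda et al., *Partial Differential Equations: Time-Periodic Solutions*, Martinus Nijhoff, 1981.

[24] V. I. Yudovich, Periodic motions of a viscous incompressible fluid, *Dokl. Akad. Nauk SSSR* 130 (1960), 1214–1217.

[25] X. Zhang and E. Zuazua, Long-time behavior of a coupled heat-wave system arising in fluid-structure interaction, *Arch. Ration. Mech. Anal.* 184 (2007), 49–120.
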